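\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Sat}{\mathrm{Sat}}

\title{Localizing a Union of Balls to Arbitrary\\ Semi-Algebraic Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kerber and S\"ols showed that the part of a growing union of balls inside a second growing ball has an exact simplicial model that can be computed in time $O(N)$, where $N$ is the size of the Delaunay triangulation. They also treated a relative variant in the plane. We prove the same bound when the second ball is replaced by any growing closed semi-algebraic window of constant complexity, convex or not. The result holds in every fixed dimension, for every fixed number of parameters, and for both variants. More generally, for a window given by $b$ polynomial conditions of degree at most $b$, the size and the running time are $N\cdot b^{O(1)}$, and the dimension of the model is bounded independently of $b$. The model preserves homotopy types, and its worst-case size is optimal in the number of balls.
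\end{abstract}

\section{Introduction}

Algorithms for multi-parameter persistent homology work on finite simplicial complexes, whereas many filtrations of interest are defined geometrically. The usual link between the two is the Nerve Theorem. It needs a cover whose intersections are empty or contractible for all parameter values at once. Convexity often provides such a cover. We show how to do without convexity for localized unions of balls, at no asymptotic cost in the number of balls.

\subparagraph{Windows.}
Let $P\subset\R^d$ be a set of $n$ \emph{sites}, and write
\[
B_s(p)=\{x\in\R^d\mid \|x-p\|^2\le s\},\qquad U_s=\bigcup_{p\in P}B_s(p).
\]
For a center $q$, Kerber and S\"ols~\cite{ks} introduced the absolute localized bifiltration $U_s\cap B_r(q)$ and the relative one $(U_s,U_s\setminus B^o_r(q))$, where $B_r^o(q)$ is the open ball. These are $\infty$-critical: a simplex of a model appears along a curve in the $(s,r)$-plane, its \emph{entry curve}. Their main theorem computes a model of the absolute bifiltration, with all entry curves, in $O(N)$ time from a Delaunay triangulation with $N$ simplices, for sites in general position. In the relative case, they obtain this bound for $d=2$ by cutting the Voronoi cells along suitable lines through $q$.

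We replace the ball, or its complement, by a \emph{window}: a closed semi-algebraic family of sets $W_\theta\subseteq\R^d$. Here $\theta$ consists of $k$ \emph{scale parameters}, along which the window can only grow, and $l$ \emph{free parameters}, on which it may depend arbitrarily. The first scale parameter is $s$, and we study
\[
L_\theta=U_s\cap W_\theta .
\]
Examples of windows are annuli with two independent radii, tubes around an algebraic curve or surface, common sublevel sets of several polynomials, and complements of open boxes. The position and orientation of the window can be free parameters.

\subparagraph{Contributions.}
Fix $d$, $k$ and $l$, and let the window be given by $b$ polynomial conditions of degree at most $b$. Our main result (Theorem~\ref{thm:main}) is that $L$ has an exact simplicial model with $N\cdot b^{O(1)}$ simplices and dimension $O(1)$, which can be computed in $N\cdot b^{O(1)}$ time. Each simplex comes with a formula of complexity $b^{O(1)}$ for the parameters at which it is present. Thus the $O(N)$ bound of~\cite{ks} holds for every window of constant complexity, and general position is not needed. The resulting worst-case size $O(n^{\lceil d/2\rceil})$ is optimal (Proposition~\ref{prop:lower}).

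The theorem carries over to pairs. For instance, one complex of size $O(N)$ describes the relative localized bifiltrations of all centers simultaneously. Another describes the local homology of $U_s$ in all axis-parallel boxes, including all maps between nested boxes (Section~\ref{sec:relative}). We also treat localization to a large set of centers, with a bound that is optimal for odd $d$ (Section~\ref{sec:many}).

The proof removes the $d$ spatial coordinates one at a time. Each removal uses a Structure Theorem for growing subsets of a line: any such semi-algebraic family can be assembled from polynomially many growing intervals, indexed by a complex of bounded dimension. The hidden constants are very large, and our entry curves are algebraic but in general not parabolic. In the cases that~\cite{ks} covers, its construction remains the practical one.

\subparagraph{Related work.}
Persistent local homology goes back to Bendich et al.~\cite{bcehm}, who compute it with modified alpha complexes and follow the second parameter with vineyards. Skraba and Wang~\cite{sw} approximate it by Vietoris--Rips complexes. Von Rohrscheidt and Rieck~\cite{rr} work with samples of a three-parameter version based on annuli. The Delaunay bifiltrations of Alonso et al.~\cite{akll} address a different problem, in which the second parameter selects sites.

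For general semi-algebraic multifiltrations, Banerjee and Basu~\cite{bb} give constructible descriptions of the homology modules, with complexity bounds. Miller~\cite{miller} studies finite resolutions of constructible sheaves by indicator sheaves of upsets. These works concern modules and sheaves. They yield neither a filtered complex of the right homotopy type nor a bound linear in $N$. The monotone cells of Basu, Gabrielov and Vorobjov~\cite{bgv} are another substitute for convexity, but we do not need a decomposition into such cells.

Several of our ingredients are known. Blowups are the standard tool in functorial nerve theorems~\cite{bkrr}. Our starting point is a localized form of the Delaunay--\v{C}ech complex of Bauer and Edelsbrunner~\cite{be}. Recursively covering the intersections of a cover is the idea behind the simplicial replacement of Basu and Karisani~\cite{bk}, which handles finitely many sets up to a given homological degree. The additional difficulty here is that all choices must be monotone in several continuous parameters.

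\section{The absolute case}
\label{sec:absolute}

Let $\Theta=\R^l\times\R^k$. We write $(c,z)\le(c',z')$ if $c=c'$ and $z\le z'$ in every coordinate. For $A\subseteq\Theta\times\R^j$, let $A_\theta=\{x\mid(\theta,x)\in A\}$. We call $A$ \emph{monotone} if $A_\theta\subseteq A_{\theta'}$ whenever $\theta\le\theta'$. A \emph{window} in $\R^j$ is a closed, monotone, semi-algebraic subset of $\Theta\times\R^j$. A \emph{family} is a window $A$ such that $\bigcup_{\theta\in C}A_\theta$ is bounded for every bounded $C\subseteq\Theta$.

A semi-algebraic set has \emph{complexity} at most $b$, where $b\ge2$, if it is given by a quantifier-free formula with at most $b$ atoms, each a sign condition on a polynomial of degree at most $b$. Running times refer to the real RAM. Unless stated otherwise, constants in $O(\cdot)$ depend only on $d$, $k$ and $l$.

An \emph{equivalence} between families $X$ and $Y$ is a continuous map $\bigcup_\theta X_\theta\to\bigcup_\theta Y_\theta$ that restricts to a homotopy equivalence $X_\theta\to Y_\theta$ for each $\theta$. These restrictions commute with all inclusions. Two families are \emph{equivalent} if a finite zigzag of equivalences connects them, as in the functorial nerve theorem~\cite{bkrr}. In particular, their persistence modules are isomorphic.

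For a finite simplicial complex $K$, we write $|K|$ for its realization in a Euclidean space and $\#K$ for its \emph{size}, the number of simplices. A \emph{model} of $X$ is such a complex with a closed semi-algebraic upset $R_\sigma\subseteq\Theta$ for each simplex, called its \emph{active region}. We require that each $K_\theta=\{\sigma\mid\theta\in R_\sigma\}$ is a subcomplex and that $(|K_\theta|)_\theta$ is equivalent to $X$.

All our equivalences come from the following known fact. It follows from Smale's Vietoris theorem~\cite{smale} and Whitehead's theorem, because compact semi-algebraic sets are triangulable. Contractible spaces are understood to be non-empty.

\begin{lemma}[Fiber lemma]
\label{lem:fiber}
A continuous semi-algebraic map between compact semi-algebraic sets is a homotopy equivalence if the preimage of every point is contractible.
\end{lemma}

\subparagraph{Systems and blowups.}
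A \emph{system} $(K,A)$ in $\R^j$ consists of a finite simplicial complex $K$ and a family $A^\sigma$ in $\R^j$ for each $\sigma\in K$, such that $A^\tau\subseteq A^\sigma$ whenever $\sigma\subseteq\tau$. Its size and dimension are those of $K$, and its complexity is the largest complexity of an $A^\sigma$. Its \emph{blowup} is the family
\[
\Bl(K,A)_\theta=\bigcup_{\sigma\in K}A^\sigma_\theta\times|\sigma|\ \subseteq\ \R^j\times|K| .
\]
For $u$ in the relative interior of $|\sigma|$, we have $(x,u)\in\Bl(K,A)_\theta$ if and only if $x\in A^\sigma_\theta$. A family in $\R^0$ is just a closed semi-algebraic upset of $\Theta$, so a system in $\R^0$ is a model of its own blowup. Our plan is to describe $L$ by a system in $\R^d$ and then to lower the ambient dimension to zero.

Let $D$ be a Delaunay triangulation of $P$. By this we mean a triangulation of the convex hull, with vertex set $P$, on which the piecewise linear extension of $p\mapsto\|p\|^2$ is convex. For degenerate inputs, any such triangulation will do. Given a window $W$, set
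\begin{equation}
\label{eq:start}
A^\sigma_\theta=W_\theta\cap\bigcap_{p\in\sigma}B_s(p)\qquad(\sigma\in D).
\end{equation}
Each of these families involves at most $d+1$ sites. The short proof of the next lemma is in Appendix~\ref{app:proofs}.

\begin{lemma}[Delaunay lemma]
\label{lem:delaunay}
The projection $\Bl(D,A)\to L$, $(x,u)\mapsto x$, is an equivalence.
\end{lemma}

If all $W_\theta$ are convex, we are already done. The other projection, $(x,u)\mapsto u$, then has convex fibers, so $D$ itself is a model with $R_\sigma=\{\theta\mid A^\sigma_\theta\neq\emptyset\}$. For a ball, this gives each entry curve in constant worst-case time, where~\cite{ks} has an amortized bound. For a general window, the sets $A^\sigma_\theta$ have non-trivial topology that changes with $\theta$, and the complex has to be refined.

It is convenient to work with compact sets. A \emph{cubical family} is a compact semi-algebraic subset of $[0,1]^l\times[0,1]^k\times[0,1]^j$ that is monotone over the parameter cube. \emph{Cubical systems} are defined accordingly. The following routine statement is also proved in Appendix~\ref{app:proofs}.

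\begin{lemma}
\label{lem:cube}
Identify $\R$ with $(0,1)$ by a fixed increasing semi-algebraic homeomorphism, in all parameters and coordinates. Then the closures of the families of a system form a cubical system, and taking closures does not change $A^\sigma_\theta$ for $\theta\in(0,1)^{l+k}$.
\end{lemma}

\subparagraph{Interval resolutions.}
A cubical family $J$ in $[0,1]^j$, $j\ge1$, is an \emph{interval family} if every $J_\theta$ meets every line parallel to the last coordinate axis in a possibly empty interval. Intersections of interval families are interval families.

\begin{definition}
An \emph{interval resolution} of a cubical family $A$ is a system $(\Sigma,J)$ of interval families $J^\tau\subseteq A$ such that the subcomplex
\[
\Sigma(\theta,x)=\{\tau\in\Sigma\mid x\in J^\tau_\theta\}
\]
is contractible for all $\theta$ and all $x\in A_\theta$.
\end{definition}

Resolutions of the members of a system can be combined even if they were chosen independently. This is what keeps the total size linear in $N$.

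\begin{lemma}[Join lemma]
\label{lem:join}
Let $(K,A)$ be a cubical system of dimension less than $a$. Suppose that each $A^\sigma$ has an interval resolution $(\Sigma_\sigma,J_\sigma)$ of dimension less than $a'$ and size at most $m$, where $m\ge 1$. Then there are a system $(K',B)$ of interval families, an inclusion-preserving map $\mu:K'\to K$, and a piecewise linear map $\lambda:|K'|\to|K|$ with these properties.
\begin{enumerate}
\item For each $\tau\in K'$, we have $B^\tau\subseteq A^{\mu(\tau)}$, and $\lambda$ maps the relative interior of $|\tau|$ into that of $|\mu(\tau)|$.
\item For each $\theta$, the map $\Bl(K',B)_\theta\to\Bl(K,A)_\theta$, $(x,u)\mapsto(x,\lambda(u))$, has contractible fibers.
\item We have $\dim K'<aa'$ and $\#K'\le 2^{2^a}m^a\,\#K$. Each $B^\tau$ is an intersection of at most $a$ families from the given resolutions.
\end{enumerate}
\end{lemma}

\begin{proof}
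Take the complexes $\Sigma_\sigma$ to be pairwise disjoint. Let $K'$ be the union of the joins $\Sigma_{\sigma_0}*\dots*\Sigma_{\sigma_h}$ over all chains $\sigma_0\subsetneq\dots\subsetneq\sigma_h$ in $K$. A simplex of $K'$ can be written uniquely as $\tau=\tau_0\cup\dots\cup\tau_h$, for such a chain and non-empty simplices $\tau_i\in\Sigma_{\sigma_i}$. Put
\[
B^\tau=J_{\sigma_0}^{\tau_0}\cap\dots\cap J_{\sigma_h}^{\tau_h},\qquad \mu(\tau)=\sigma_h .
\]
Let $\lambda$ send the vertices of $\Sigma_\sigma$ to the barycenter $\hat\sigma$ of $\sigma$, and extend it linearly over each simplex. Then $(K',B)$ is a system and (1) holds. A chain has at most $a$ members, and at most $2^{2^a}$ chains end in a given simplex. This gives (3).

For (2), let $(x,v)\in\Bl(K,A)_\theta$. There is a unique expression $v=\sum_i\alpha_i\hat\sigma_i$ as a convex combination with all $\alpha_i>0$ over a chain $\sigma_0\subsetneq\dots\subsetneq\sigma_h$. Since $v$ is in the relative interior of $|\sigma_h|$, we have $x\in A^{\sigma_h}_\theta\subseteq A^{\sigma_i}_\theta$ for all $i$. The points of $\lambda^{-1}(v)$ are the sums $u=\sum_i\alpha_iu_i$ with $u_i\in|\Sigma_{\sigma_i}|$. The pair $(x,u)$ lies in $\Bl(K',B)_\theta$ exactly when $u_i\in|\Sigma_{\sigma_i}(\theta,x)|$ for all $i$. So the fiber is homeomorphic to $\prod_i|\Sigma_{\sigma_i}(\theta,x)|$, a product of contractible spaces.
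\end{proof}

It remains to construct resolutions. We may assume $j=1$, since the first $j-1$ coordinates can be regarded as free parameters. Then $A_\theta$ is a finite union of intervals. Numbering them from left to right does not give monotone families, because intervals appear and merge as $\theta$ grows.

For a compact semi-algebraic $X\subseteq A$, define its \emph{saturation} by letting $\Sat(X)_\theta$ be the union of the components of $A_\theta$ that meet $X_\theta$. Equivalently,
\begin{equation}
\label{eq:sat}
y\in\Sat(X)_\theta\iff\text{for some $y'\in X_\theta$, the segment from $y$ to $y'$ lies in $A_\theta$.}
\end{equation}
Hence $\Sat(X)$ is semi-algebraic, and it is monotone if $X$ is. It is also compact: along a convergent sequence in $\Sat(X)$, a subsequence of the points $y'$ converges, and the limit segment lies in the closed set $A$.

We begin with the case without scale parameters.

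\begin{lemma}[Band lemma]
\label{lem:band}
For $k=0$, every cubical family $A$ in $[0,1]$ has an interval resolution of dimension at most $l$.
\end{lemma}

\begin{proof}
Take a cylindrical algebraic decomposition adapted to $A$. Over each of its cells in the parameter cube, the components of $A_\theta$ have the form $[f_i(\theta),g_i(\theta)]$, for finitely many continuous semi-algebraic functions $f_1\le g_1<f_2\le g_2<\cdots$. Choose a semi-algebraic triangulation of $[0,1]^l$ compatible with these cells, and identify its simplices with their images. For an open simplex $\Delta$, we call
\[
E=\{(\theta,y)\mid\theta\in\Delta,\ f_i(\theta)\le y\le g_i(\theta)\}
\]
a \emph{band} over $\Delta$. The bands partition $A$. Set $C^E=\Sat(\overline E)$.

We first show that $\overline E_\theta$ is a non-empty interval for every $\theta\in\overline\Delta$. It is non-empty by compactness. Let $y<\eta<y'$ with $y,y'\in\overline E_\theta$. Since $\Delta$ is a simplex, $\theta$ has arbitrarily small neighborhoods $V$ for which $V\cap\Delta$ is connected. The part of $E$ over $V\cap\Delta$ is then connected. It has points below and above height $\eta$, so it has a point at height $\eta$. Shrinking $V$ gives $\eta\in\overline E_\theta$. Consequently, $C^E_\theta$ is a single component of $A_\theta$ for $\theta\in\overline\Delta$, and it is empty otherwise.

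Next, let $\Delta'$ be an open face of $\Delta$. For each band $E'$ over $\Delta'$, consider the set of $\theta\in\Delta'$ for which $\overline E_\theta$ meets $E'_\theta$. This set is closed in $\Delta'$, because $\overline E$ is compact and the functions bounding $E'$ are continuous. These finitely many sets partition the connected set $\Delta'$, so only one of them is non-empty. Thus $C^E$ is a union of bands, one over each open face of $\Delta$, including $\Delta$ itself.

Write $E'\preceq E$ if $E'\subseteq C^E$. This implies $C^{E'}\subseteq C^E$, as $C^E$ is closed and saturated. If moreover $E'\ne E$, then $E'$ lies over a proper face of $\Delta$. So $\preceq$ is a partial order whose chains have at most $l+1$ elements. Let $\Sigma$ be the complex of these chains, and put $J^\tau=C^{\min\tau}$. This is a system of interval families. If $(\theta,y)$ lies in the band $E_0$, then $\Sigma(\theta,y)$ consists of the chains all of whose elements are $\succeq E_0$. This is a cone with apex $E_0$.
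\end{proof}

We now turn free parameters into scale parameters, one at a time. The parameter in question is first treated as free and then as a spatial coordinate.

\begin{theorem}[Structure Theorem]
\label{thm:structure}
Every cubical family $A$ in $[0,1]$ of complexity $b$ has an interval resolution of dimension less than $(l+k+1)^{2^k}$. Its size, its complexity and the time to compute it are $b^{O(1)}$.
\end{theorem}

\begin{proof}
We use induction on $k$, for all $l$ simultaneously. The case $k=0$ is the Band Lemma. The bounds $b^{O(1)}$ are checked in Appendix~\ref{app:computation}. Let $k\ge1$, and write the parameters as $(\vartheta,t)$, where $t$ is the last scale parameter.

\emph{Step 1: $t$ as a free parameter.} Ignore that $A$ is monotone in $t$. By induction, $A$ has an interval resolution $(\Sigma,J)$. The sets $J^\sigma$ are compact and monotone in $\vartheta$, but need not be monotone in $t$.

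\emph{Step 2: $t$ as a coordinate.} Put
\[
I^\sigma_\vartheta=\{t\in[0,1]\mid J^\sigma_{\vartheta,t}\ne\emptyset\}.
\]
Then $(\Sigma,I)$ is a cubical system in $[0,1]$ with $k-1$ scale parameters. Resolve each $I^\sigma$ by induction and apply the Join Lemma. We obtain a system $(\Sigma',T)$ of interval families and maps $\mu,\lambda$, with $T^\tau\subseteq I^{\mu(\tau)}$. All resolutions used so far have dimension less than $(l+k+1)^{2^{k-1}}$, so $\dim\Sigma'<(l+k+1)^{2^k}$.

\emph{Step 3: a model of $A$.} For $\theta=(\vartheta,t_0)$ and $\tau\in\Sigma'$, define
\[
G^\tau_\theta=\{(t,y)\mid t\in T^\tau_\vartheta,\ t\le t_0,\ y\in J^{\mu(\tau)}_{\vartheta,t}\}.
\]
The set $G^\tau$ is compact and monotone in all $k$ scale parameters. Since $\mu$ preserves inclusions, $(\Sigma',G)$ is a cubical system in $[0,1]^2$. The projection of $G^\tau_\theta$ to the interval $T^\tau_\vartheta\cap[0,t_0]$ has non-empty intervals as fibers, because $T^\tau\subseteq I^{\mu(\tau)}$. By the Fiber Lemma, $G^\tau_\theta$ is empty or contractible. Let $M_\theta=\{\tau\in\Sigma'\mid G^\tau_\theta\ne\emptyset\}$, and consider
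\[
A_\theta\ \xleftarrow{\ \varphi\ }\ \Bl(\Sigma',G)_\theta\ \xrightarrow{\ \psi\ }\ |M_\theta|,
\qquad\varphi(t,y,u)=y,\quad\psi(t,y,u)=u .
\]
We claim that both maps are surjective homotopy equivalences. For $\psi$, this holds because its fibers are the non-empty sets $G^\tau_\theta$. We factor $\varphi$ through the compact sets
\begin{align*}
Y&=\{(t,y,v)\mid 0\le t\le t_0,\ (y,v)\in\Bl(\Sigma,J)_{\vartheta,t}\},\\
Y'&=\{(t,y)\mid 0\le t\le t_0,\ y\in A_{\vartheta,t}\},
\end{align*}
and check that the three factors have contractible fibers.
\begin{itemize}
\item The first factor is $\Bl(\Sigma',G)_\theta\to Y$, $(t,y,u)\mapsto(t,y,\lambda(u))$. Let $(t,y,v)\in Y$, with $v$ in the relative interior of $|\sigma|$. Then $y\in J^\sigma_{\vartheta,t}$, so $(t,v)\in\Bl(\Sigma,I)_\vartheta$. If $\lambda(u)=v$ and $u$ is in the relative interior of $|\tau|$, then $\mu(\tau)=\sigma$. The condition $(t,y)\in G^\tau_\theta$ therefore reduces to $t\in T^\tau_\vartheta$. So the fiber is a copy of the fiber of $\Bl(\Sigma',T)_\vartheta\to\Bl(\Sigma,I)_\vartheta$ over $(t,v)$, which is contractible by the Join Lemma.
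\item The fiber of $Y\to Y'$ over $(t,y)$ is $|\Sigma((\vartheta,t),y)|$, which is contractible by Step~1.
\item The fiber of $Y'\to A_\theta$ over $y$ is $\{t\in[0,t_0]\mid y\in A_{\vartheta,t}\}$. As $A$ is monotone in $t$, the map is well defined and this fiber is an interval containing $t_0$.
\end{itemize}
The Fiber Lemma now proves the claim.

\emph{Step 4: from the model to a resolution.} Let $X^\tau_\theta\subseteq A_\theta$ be the projection of $G^\tau_\theta$ to the $y$-axis, and put $C^\tau=\Sat(X^\tau)$. Since $G^\tau_\theta$ is empty or connected, $C^\tau_\theta$ is empty or a single component of $A_\theta$. Hence $(\Sigma',C)$ is a system of interval families, monotone in all $k$ scale parameters.

Let $y\in A_\theta$, and let the interval $Z$ be its component. By Step~3, $\varphi^{-1}(Z)$ is a contractible component of the blowup, and $\psi(\varphi^{-1}(Z))$ is a contractible component of $|M_\theta|$. On the other hand, $\varphi^{-1}(Z)$ is the union of the sets $G^\tau_\theta\times|\tau|$ with $C^\tau_\theta=Z$. So $\psi(\varphi^{-1}(Z))$ is the realization of $\{\tau\mid y\in C^\tau_\theta\}$, and $(\Sigma',C)$ is an interval resolution of $A$.
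\end{proof}

\subparagraph{Algorithm.}
Given a system in $\R^d$, we first make it cubical by Lemma~\ref{lem:cube}. For $j=d,\dots,1$, we then transform the current system $(K,A)$ in $[0,1]^j$ as follows.
\begin{enumerate}
\item Resolve every $A^\sigma$ by the Structure Theorem, regarding the first $j-1$ coordinates as free parameters.
\item Combine the resolutions into a system $(K',B)$ by the Join Lemma.
\item Let $A'^{\,\tau}$ be the projection of $B^\tau$ that forgets the last coordinate, and continue with the system $(K',A')$ in $[0,1]^{j-1}$.
\end{enumerate}
At the end, we restrict the parameters to the open cube and identify it with $\Theta$ again.

\begin{proposition}
\label{prop:systems}
Let $(K,A)$ be a system in $\R^d$ of complexity $b$ with $\dim K\le d$. The algorithm computes a model of $\Bl(K,A)$ in time $\#K\cdot b^{O(1)}$. The model has size $\#K\cdot b^{O(1)}$, dimension less than $(d+1)(d+k+l)^{d2^k}$, and active regions of complexity $b^{O(1)}$.
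\end{proposition}

\begin{proof}
Each round gives maps
\[
\Bl(K,A)\longleftarrow\Bl(K',B)\longrightarrow\Bl(K',A').
\]
The left one has contractible fibers by the Join Lemma. The right one forgets the last coordinate. Its fibers are non-empty intervals, since the $B^\tau$ are interval families. Both maps are therefore equivalences, and the final system, in $\R^0$, is a model.

The resolutions in round $j$ have $l+j-1$ free parameters. So each round multiplies $\dim K+1$ by at most $(d+k+l)^{2^k}$, which gives the bound on the dimension. As the dimension stays bounded, each round multiplies the size by a polynomial in the current complexity, and the complexity itself grows polynomially (Appendix~\ref{app:computation}). There are only $d$ rounds, so the remaining bounds follow.
\end{proof}

If $W$ has complexity $b$, the system~\eqref{eq:start} has complexity at most $b+d+1$. Together with the Delaunay Lemma, the proposition proves our main result.

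\begin{theorem}
\label{thm:main}
Fix $d$, $k$ and $l$. Let $P\subset\R^d$ be a finite set, given with a Delaunay triangulation of size $N$, and let $W$ be any window of complexity $b$. A model of $L_\theta=U_s\cap W_\theta$ can be computed in time $N\cdot b^{O(1)}$. It has $N\cdot b^{O(1)}$ simplices, its dimension is bounded in terms of $d$, $k$ and $l$ alone, and each active region has complexity $b^{O(1)}$.

In particular, for windows of constant complexity, the size and the running time are $O(N)$.
\end{theorem}

For $k=2$, $l=0$ and constant $b$, every entry curve thus consists of a constant number of algebraic arcs of constant degree. Since $N=O(n^{\lceil d/2\rceil})$, the next statement shows that the worst-case size cannot be improved.

\begin{proposition}
\label{prop:lower}
Let $W$ be a window that does not depend on $s$, and suppose that some $W_\theta$ has an interior point. Then there are sets of $n$ sites for which every model of $L$ has $\Omega(n^{\lceil d/2\rceil})$ simplices.
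\end{proposition}

\begin{proof}
Edelsbrunner and Pach~\cite{ep} construct $n$ congruent balls in $\R^d$ whose union has a Betti number of order $n^{\lceil d/2\rceil}$. Scale and translate the balls into $W_\theta$. Their union is then one of the spaces of $L$, and no Betti number of a complex exceeds its size.
\end{proof}

\section{The relative case}
\label{sec:relative}

Since windows need not be convex, pairs only cost one more parameter. A \emph{model of a pair} of families is a finite complex with two nested assignments of active regions, connected to the pair by a zigzag of maps of pairs that are equivalences on both members. Such a zigzag induces isomorphisms of the relative persistence modules.

\begin{corollary}
\label{cor:pairs}
Let $W'\subseteq W$ be windows of complexity $b$. The pair $(U_s\cap W_\theta,\,U_s\cap W'_\theta)$ has a model that satisfies the bounds of Theorem~\ref{thm:main}.
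\end{corollary}

\begin{proof}
Introduce a scale parameter $e$, and consider the window that equals $W'_\theta$ for $e<1$ and $W_\theta$ for $e\ge1$. It is monotone, and it is closed because it is the union of $W'\times\R$ and $W\times[1,\infty)$. Apply Theorem~\ref{thm:main}, and restrict the model and the zigzag to $e=1$ and $e=0$.
\end{proof}

Each of the following therefore has a model of size $O(N)$, computable in $O(N)$ time, in every fixed dimension.

\subparagraph{All centers at once.}
Take $W=\R^d$ and $W'=\{x\mid\|x-q\|^2\ge r\}$, with scale parameter $-r$ and with the coordinates of $q$ as free parameters. We get one complex whose active regions lie in $(q,s,r)$-space. Substituting any center into their formulas yields a model of its relative localized bifiltration.

\subparagraph{Annuli.}
The window $\{x\mid r'\le\|x-q\|^2\le r\}$, with scale parameters $-r'$ and $r$, gives the union-of-balls version of the trifiltration in~\cite{rr}. The distance to $q$ can be replaced by the distance to any fixed non-empty closed semi-algebraic set.

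\subparagraph{All boxes.}
Take $W=\R^d$, and let $W'$ be the complement of the open box $B=\prod_{i=1}^d(t_i,-t_{d+i})$, with scale parameters $t_1,\dots,t_{2d}$. One complex then describes all groups $H_*(U_s,U_s\setminus B)$, together with all maps
\[
H_*(U_s,U_s\setminus B)\to H_*(U_{s'},U_{s'}\setminus B')\qquad(s\le s',\ B\supseteq B').
\]
The boxes need not be concentric, so these maps compare local homology at different places.

\section{Localization to many centers}
\label{sec:many}

Let $Q$ be a finite non-empty set of centers, and let $\delta(x)=\min_{q\in Q}\|x-q\|^2$. The absolute and relative bifiltrations become
\[
U_s\cap\{\delta\le r\}\qquad\text{and}\qquad(U_s,\ U_s\cap\{\delta\ge r\}).
\]
The first can be handled by the Nerve Theorem on the overlay of two Voronoi diagrams, as for chromatic alpha complexes~\cite{cdes}. In the second, the cells of the overlay no longer cut out convex sets. Proposition~\ref{prop:systems} covers both.

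\begin{theorem}
\label{thm:many}
Let $P$ and $Q$ have $n$ points in total, and let $P$ affinely span $\R^d$. Both bifiltrations have models of size $O(n^{\lfloor d/2\rfloor+1})$ with active regions of constant complexity. For odd $d$, this size is optimal in the worst case.
\end{theorem}

\begin{proof}
Consider the cone of all $(x,y_1,y_2,w)\in\R^{d+3}$ with $w\ge0$ and
\[
y_1\ge2\langle p,x\rangle-w\|p\|^2\quad(p\in P),\qquad
y_2\ge2\langle q,x\rangle-w\|q\|^2\quad(q\in Q).
\]
It contains no line, since $P$ spans $\R^d$. So it is the cone over a $(d+2)$-polytope with at most $n+1$ facets. Cyclic polytopes maximize all flag numbers for a given dimension and number of vertices~\cite{billera}. By duality, the barycentric subdivision of our polytope has $O(n^{\lfloor d/2\rfloor+1})$ simplices.

Intersect the cones over these simplices with the hyperplane $w=1$. Keep the non-empty cells on which some inequality for $P$ and some inequality for $Q$ are tight. Every $x\in\R^d$ has exactly one lift to their union. Hence they project to a polyhedral complex $\mathcal T$ covering $\R^d$. Each cell has constant complexity, and its points have a common nearest site and a common nearest center.

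Let $X$ be the absolute bifiltration, or the three-parameter family that encodes the relative one as in Corollary~\ref{cor:pairs}. Let $K$ be the complex of chains of cells in $\mathcal T$. It has dimension at most $d$ and size $O(n^{\lfloor d/2\rfloor+1})$. For a chain $\tau$ with smallest cell $\Delta$, put $A^\tau_\theta=X_\theta\cap\Delta$. This is a system of constant complexity. The fiber of $\Bl(K,A)_\theta\to X_\theta$ over $x$ is a cone, whose apex is the smallest cell containing $x$. The Fiber Lemma and Proposition~\ref{prop:systems} give the upper bound.

For odd $d$, we have $\lfloor d/2\rfloor+1=\lceil d/2\rceil$. As $U_s$ occurs among the spaces of both bifiltrations, the lower bound again follows from~\cite{ep}.
\end{proof}

\section{Conclusion}

The linear bound for localized unions of balls does not depend on the window being convex, on the number of parameters being two, or on the sites being planar. The Delaunay triangulation reduces the problem to $N$ instances with at most $d+1$ sites each, and interval resolutions solve these instances in a form that can be glued.

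We have not determined the smallest possible dimension of a model. Our bound is doubly exponential in $k$, and we do not know whether $O(d+k+l)$ is possible at the same size. We also leave open the best exponent of $b$, and whether Theorem~\ref{thm:many} is tight for even $d$. For an implementation, one would want explicit resolutions for specific windows such as annuli and boxes, in place of general cylindrical decompositions.

\appendix

\section{Missing proofs}
\label{app:proofs}

\subparagraph{Proof of Lemma~\ref{lem:delaunay}.}
The projection maps $\Bl(D,A)_\theta$ into $L_\theta$. Fix $x\in L_\theta$, and call a site $p$ \emph{near} if $\|p-x\|^2\le s$. The fiber over $x$ is the realization $F$ of the subcomplex of $D$ induced by the near sites. It is non-empty.

Let $g:|D|\to\R$ be the piecewise linear extension of $p\mapsto\|p-x\|^2$, where $|D|$ is the convex hull of $P$. It differs from the extension of $p\mapsto\|p\|^2$ by an affine function, so it is convex. Hence $S=\{g\le s\}$ is a convex set containing $F$. Each point of $S$ has positive total barycentric weight on the near sites, as otherwise $g$ would exceed $s$ there. Discarding the weights of the other sites and normalizing therefore defines a continuous retraction $S\to F$. A retract of a non-empty convex set is contractible, and the Fiber Lemma applies.\qed

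\subparagraph{Proof of Lemma~\ref{lem:cube}.}
The closures are compact and semi-algebraic, and they inherit the inclusions between the $A^\sigma$. Let $(c,z,x)$ be the limit of points $(c_i,z_i,x_i)\in A^\sigma$, and let $z'\ge z$. There are $z_i'\ge z_i$ in $(0,1)^k$ that converge to $z'$. Then $(c_i,z_i',x_i)\in A^\sigma$, so $(c,z',x)$ lies in the closure. This proves monotonicity.

Now suppose that $(c,z)$ lies in the open cube. In the original coordinates, the sequence $(c_i,z_i)$ is then bounded, and by the definition of a family, so is $(x_i)$. Thus $x$ lies in the open cube too. Since $A^\sigma$ was closed in the original coordinates, it contains $(c,z,x)$.\qed

\section{Computational details}
\label{app:computation}

\subparagraph{Semi-algebraic primitives.}
For a fixed number of variables, the following can be computed in time polynomial in the length and the degrees of the input formulas, and the output has polynomial size and complexity. See~\cite[Chapters 5, 11 and 14]{bpr} and, for the third item, also~\cite[Theorem 4.5]{basu}.
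\begin{enumerate}
\item A quantifier-free formula equivalent to a given first-order formula.
\item A cylindrical algebraic decomposition adapted to a given set, for a prescribed order of the variables, with formulas for its cells.
\item A semi-algebraic triangulation of a compact set in which given semi-algebraic subsets are unions of images of open simplices, with formulas for these images.
\end{enumerate}
By the first item, the following operations take polynomial time and increase complexity polynomially: closure, projection, the change of coordinates in Lemma~\ref{lem:cube}, and the saturation~\eqref{eq:sat}. We apply them only to individual families, so the number of variables is bounded in terms of $d+k+l$. Blowups occur only in the proofs and are never computed.

\subparagraph{Bounds in the Structure Theorem.}
For $k=0$, we use one cylindrical decomposition and one triangulation. There are $b^{O(1)}$ bands. Each is a union of cells intersected with the cylinder over a simplex, so $E$ and $C^E$ have complexity $b^{O(1)}$. The relation $\preceq$ is decided by quantifier elimination. Since chains have at most $l+1$ elements, there are $b^{O(1)}$ of them.

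For $k\ge1$, Step~1 produces $b^{O(1)}$ families of complexity $b^{O(1)}$ by induction. Step~2 therefore makes $b^{O(1)}$ recursive calls, each on an input of complexity $b^{O(1)}$. In the Join Lemma, $m=b^{O(1)}$, and $a$ is a constant because the bound on the dimension does not involve $b$. Hence $\#\Sigma'=b^{O(1)}$. In Steps~3 and~4, each $C^\tau$ arises from $T^\tau$, $J^{\mu(\tau)}$ and $A$ by intersections, one projection and one saturation. The recursion has depth $k$, so all exponents depend only on $k$ and $l$.

\subparagraph{Bounds in the algorithm.}
We store a complex as a list of simplices with pointers to their facets. Consider a round that starts with a system $(K,A)$ of bounded dimension and complexity $\beta$. Computing the resolutions takes $\beta^{O(1)}$ time per simplex. For each $\sigma\in K$, we list the simplices $\tau\in K'$ with $\mu(\tau)=\sigma$. There are $\beta^{O(1)}$ of them, and they are read off from the resolutions at the $O(1)$ faces of $\sigma$. The facets of $\tau$ are found in the lists of those faces. Each $A'^{\,\tau}$ takes $O(1)$ intersections and one projection. So the round takes $\#K\cdot\beta^{O(1)}$ time, and it produces a system of size $\#K\cdot\beta^{O(1)}$ and complexity $\beta^{O(1)}$. Repeating this $d$ times gives the bounds of Proposition~\ref{prop:systems}.

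\end{document}
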